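\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Vertex figures and face figures of neighborly polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a simplicial $2$-neighborly $2$-stacked $5$-polytope with $12$ vertices that is not a vertex figure of any neighborly $6$-polytope. This answers a question of Bokowski and Shemer from 1987. The construction gives counterexamples to the corresponding question in every odd dimension $2m-1\geq5$, with any number $n\geq 2m+6$ of vertices. In the other direction, we show that every polytope built from a simplex by lexicographic extensions is a face figure of an even-dimensional neighborly polytope. This settles a problem of Perles for all iterated stellar subdivisions of simplices. All proofs can be checked by hand.
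\end{abstract}

\section{Introduction}

\subsection{Results}
Which polytopes describe the local structure of a neighborly polytope? A vertex figure of a neighborly $2m$-polytope is a simplicial $(2m-1)$-polytope that is $(m-1)$-neighborly and $(m-1)$-stacked. Altshuler and Steinberg \cite[Problem 1]{AS73} asked whether these conditions are sufficient for $m=2$. Bokowski and Shemer \cite[Concluding remark (2)]{BS87} asked the same for $m=3$; see Section~\ref{sec:previous}. We show that the answer to the second question is no.

\begin{theorem}\label{thm:five}
There is a simplicial $2$-neighborly $2$-stacked $5$-polytope with $12$ vertices that is not combinatorially equivalent to a vertex figure of a neighborly $6$-polytope.
\end{theorem}

This is the smallest member of a family.

\begin{theorem}\label{thm:all}
For every $m\geq3$ and every $n\geq 2m+6$ there is a simplicial $(m-1)$-neighborly $(m-1)$-stacked $(2m-1)$-polytope with $n$ vertices that is not combinatorially equivalent to a vertex figure of a neighborly $2m$-polytope.
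\end{theorem}

For face figures in arbitrary codimension, no obstruction is known. Perles asked whether \emph{every} simplicial polytope is a face figure of an even-dimensional neighborly polytope. We give a positive answer for a class in which both the dimension and the number of vertices beyond the dimension are unbounded. The terms are defined in Section~\ref{sec:defs}.

\begin{theorem}\label{thm:lex}
Every polytope whose vertex set is a full-dimensional subset of a lexicographic configuration is combinatorially equivalent to a face figure of an even-dimensional neighborly polytope.
\end{theorem}

This covers all iterated stellar subdivisions of simplices. It also implies that every PL sphere has an iterated stellar subdivision that is the link of a face in an even-dimensional neighborly polytope; see Section~\ref{sec:applications}.

We do not decide the case $m=2$, nor Perles' problem in general. The following is also left open.

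\begin{question}
What is the smallest number of vertices of a $5$-polytope as in Theorem~\ref{thm:five}?
\end{question}

\subsection{Methods}
The proof of Theorems~\ref{thm:five} and~\ref{thm:all} has three steps:
\begin{enumerate}
\item Lift an ordered $9$-gon with prescribed heights to a stacked neighborly polytope (Section~\ref{sec:generate}).
\item Show that the face lattice of this polytope forces, in every realization, the vertical order of certain crossing chords of the $9$-gon (Lemma~\ref{lem:chords}).
\item Combine these signs into three linear dependences that cannot coexist in a neighborly polytope (Proposition~\ref{prop:no}).
\end{enumerate}
The lifting in the first step is the primal form of Padrol's Gale sewing \cite{P13,GP16}. Reading signs off a face lattice and propagating them to a contradiction is the classical way to prove non-realizability \cite{BS89}. The difficulty here is that neighborly polytopes of odd dimension are not rigid, so their face lattice fixes only some of the signs. We work inside a vertex figure that is rigid, and we add three auxiliary points to a hexagon to force the signs we need.

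For Theorem~\ref{thm:lex} we use Gale transforms. As in Kortenkamp's work \cite{K97}, vectors are added in nearly antipodal pairs. What is new is an ordering of the vectors that survives both the addition of such a pair and an increase of the rank (Section~\ref{sec:figures}).

\subsection{Definitions}\label{sec:defs}
We refer to \cite{Z95} for polytopes and Gale transforms, and to \cite{BLSWZ} for oriented matroids. A $d$-polytope is represented by its vertices in homogeneous coordinates, that is, by a configuration of vectors in $\R^{d+1}$.

Let $A$ be a configuration in $\R^\rho$ in \emph{general position}: any $\rho$ or fewer of its vectors are linearly independent. A subset $\sigma$ with fewer than $\rho$ elements is a \emph{face} of $A$ if some linear functional vanishes on $\sigma$ and is positive on $A\setminus\sigma$. Subsets of faces are faces. The \emph{contraction} $A/\sigma$ is the image of $A\setminus\sigma$ modulo the span of $\sigma$. If $\sigma$ is a face of a polytope, the contraction describes the \emph{face figure} at $\sigma$. Every linear dependence of $A/\sigma$ extends uniquely to one of $A$.

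We write $\sigma\,|\,\tau$ for a dependence that is positive on $\sigma$, negative on $\tau$ and zero elsewhere. Applying the functional that defines a face shows:
\begin{equation}\label{eq:face}
\text{the positive support of a non-zero dependence is not contained in a face.}
\end{equation}

\begin{definition}
A polytope is \emph{$k$-neighborly} if any $k$ vertices form a face. A $d$-polytope is \emph{neighborly} if it is $\lfloor d/2\rfloor$-neighborly. A simplicial $d$-polytope is \emph{$k$-stacked} if it has a triangulation without new vertices in which all faces of dimension less than $d-k$ lie in the boundary.
\end{definition}

Every non-zero dependence among the vertices of a neighborly $2m$-polytope has at least $m+1$ positive and at least $m+1$ negative coefficients. In particular, the vertices are in general position. We use the following rigidity theorem.

\begin{proposition}[Shemer \cite{Sh82}; see also {\cite[Theorem 4.2]{St88}}]\label{prop:rigid}
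The labeled face lattice of an even-dimensional neighborly polytope determines the oriented matroid of its vertices, that is, the sign patterns of their dependences.
\end{proposition}

\begin{definition}
Let $Y$ be a spanning configuration in general position in $\R^N$. Choose distinct elements $y_1,\dots,y_N$ and signs $s_1,\dots,s_N$. The \emph{lexicographic extension} by $[s_1y_1,\dots,s_Ny_N]$ adds the vector $\sum_i \varepsilon^{i-1}s_iy_i$, where $\varepsilon>0$ is sufficiently small. A configuration is \emph{lexicographic} if it arises from a basis by repeated lexicographic extensions.
\end{definition}

A lexicographic extension is again in general position. Its oriented matroid depends only on the oriented matroid of $Y$ and on the signed list \cite[Section 7.2]{BLSWZ}.

\subsection{Previous results}\label{sec:previous}
The evidence on vertex figures comes from enumeration and has been positive. Miyata and Padrol \cite[Section 4.2.2]{MP15} state the question for all $m$. They found that every stacked $3$-polytope with at most $11$ vertices is a vertex figure of a neighborly oriented matroid of rank $5$. They also found that every simplicial $2$-neighborly $2$-stacked $5$-polytope with $9$ vertices is a vertex figure of a neighborly $6$-polytope.

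Perles' problem is one of the challenges in Ziegler's survey \cite{Z99}. Kortenkamp \cite{K97} solved it for $d$-polytopes with at most $d+4$ vertices, and this is the key step in the universality theorem of Adiprasito and Padrol \cite{AP17}.

Lexicographic extensions have been used in two ways to construct neighborly polytopes. Shemer's sewing \cite{Sh82} extends the polytope itself, but only along special flags of faces. Gale sewing \cite{P13} allows arbitrary lists and signs, but it extends the Gale transform. Theorem~\ref{thm:lex} allows arbitrary lists and signs for the polytope itself, at the price of passing to a face figure.

\section{Generating stacked neighborly polytopes}\label{sec:generate}

Let $A=(a_1,\dots,a_n)$ be an ordered configuration in general position in $\R^\rho$, and write $A_j=(a_1,\dots,a_j)$. For a large number $M$, the \emph{double lift} of $A$ consists of the following vectors in $\R^{\rho+2}$:
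\[
\hat a_j=(a_j,\,M^{2j},\,-M^{j}),\qquad u=(0,1,0),\qquad u'=(0,0,1).
\]
We keep the label $a_j$ for $\hat a_j$. Contracting $\{u,u'\}$ gives back $A$. A dependence $c$ of $A$ extends to the double lift by
\begin{equation}\label{eq:extend}
c_u=-\sum_j c_jM^{2j},\qquad c_{u'}=\sum_j c_jM^{j}.
\end{equation}

\begin{lemma}\label{lem:lift}
For large $M$, the following sets are linearly independent faces of the double lift:
\begin{enumerate}
\item[(a)] $\sigma\cup\{u,u'\}$, if $\sigma$ is a face of $A$;
\item[(b)] $\sigma\cup\{a_j\}$, if $\sigma$ is a face of $A_{j-1}$;
\item[(c)] $\sigma\cup\{u'\}$, if $\sigma$ is a face of $A_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Independence follows from $|\sigma|<\rho$ and general position. Let $\alpha$ be a functional that defines $\sigma$. For (a), take $(\alpha,0,0)$.

For (b), fix $C>\max\{0,\alpha(a_j)\}$ and take $\bigl(\alpha,\,(C-\alpha(a_j))M^{-2j},\,CM^{-j}\bigr)$. This functional is positive on $u$ and $u'$. Its value on $\hat a_i$ is
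\[
\alpha(a_i)+(C-\alpha(a_j))M^{2(i-j)}-CM^{i-j}.
\]
This is $\alpha(a_i)+O(1/M)$ for $i<j$, it is zero for $i=j$, and it tends to $+\infty$ for $i>j$. Since $\sigma\cup\{a_j\}$ is independent in $A$, a correction of $\alpha$ of size $O(1/M)$ makes the functional vanish on $\sigma\cup\{a_j\}$ and keeps all other values positive.

For (c), take $(\alpha,M^{-2j-1},0)$ and correct it in the same way.
\end{proof}

We now describe the configuration to be lifted. It lies in $\R^4$ and consists of $w=(0,0,0,1)$ and nine \emph{polygon points} $(1,\cos\theta,\sin\theta,h)$. In cyclic order they are:
\[
\begin{array}{c|ccccccccc}
\text{label}&1&2&3&4&x&5&y&6&z\\\hline
\theta&0^\circ&100^\circ&120^\circ&160^\circ&180^\circ&240^\circ&300^\circ&320^\circ&340^\circ\\
h&-1&0&-1&0&\eta&-1&\eta&0&0
\end{array}
\]
Here $\eta>0$ is small. The order used for lifting is not the cyclic one, but
\begin{equation}\label{eq:order}
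w,\ 2,\ 4,\ x,\ y,\ 6,\ 5,\ 1,\ z,\ 3 .
\end{equation}
To obtain more vertices, add any number of polygon points at new angles and at height $1$, and list them directly after $w$. Finally, perturb the heights slightly to reach general position. We call the result $Q_0$.

\begin{lemma}\label{lem:base}
The set $\{4,6\}$ is a face of the initial segment of $Q_0$ that ends with $6$. The sets $\{1,y\}$ and $\{2,5\}$ are faces of the initial segment that ends with $1$. The sets $\{1,3\}$, $\{1,5\}$, $\{3,x\}$, and $\{w,a\}$ for every polygon point $a$, are faces of $Q_0$.
\end{lemma}
\begin{proof}
The statement about $\{w,a\}$ holds because $Q_0/w$ is a convex polygon. For the others, Table~\ref{tab:planes} lists affine functions $\pi$ of $(\cos\theta,\sin\theta)$. In each row, $h-\pi$ vanishes on the given triangle and is positive on the rest of the initial segment. The first row is read with $\eta>0$, the others with $\eta=0$. Triangular faces persist under small perturbations, and their subsets are faces.
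\end{proof}

\begin{table}[h]
\centering
\begin{tabular}{c|c|l}
triangle&segment ends with&$\pi$\\\hline
$\{2,4,6\}$&$6$&$0$\\
$\{1,5,y\}$&$1$&$2\cos(\theta-300^\circ)-2$\\
$\{1,2,5\}$&$1$&$\bigl(\cos(\theta-120^\circ)-\cos20^\circ\bigr)/\bigl(\tfrac12+\cos20^\circ\bigr)$\\
$\{1,3,5\}$&$3$&$-1$\\
$\{3,x,5\}$&$3$&$2\cos(\theta-180^\circ)-2$
\end{tabular}
\caption{Supporting planes for initial segments of $Q_0$.}\label{tab:planes}
\end{table}

For $k\geq0$, let $Q_{k+1}$ be the double lift of $Q_k$, with $M$ large, perturbed slightly into general position. The perturbation preserves the faces in Lemma~\ref{lem:lift}. It also preserves the oriented matroid of the contraction of the two new vectors. In the order of $Q_{k+1}$ we put the two new vectors directly after $w$. Let
\[
U_k=\{u_1,u_1',\dots,u_k,u_k'\}
\]
be the set of vectors added in the first $k$ steps, and put $R_k=Q_k/w$.

\begin{proposition}\label{prop:stacked}
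Let $k\geq1$ and $m=k+2$. Then $Q_k$ is the vertex set of a simplicial $(m-1)$-neighborly $(m-1)$-stacked $(2m-1)$-polytope, and $R_k$ is the vertex set of a neighborly $(2m-2)$-polytope. The number of vertices of $Q_k$ is $2m+6$ plus the number of extra polygon points.
\end{proposition}
\begin{proof}
We claim that every set of $k+2$ elements of $Q_k$ that contains $w$ is a face. For $k=0$ this is part of Lemma~\ref{lem:base}. Consider a set of $k+3$ elements of $Q_{k+1}$ that contains $w$. If it contains one of the two new vectors, it is a subset of a face of type (a) in Lemma~\ref{lem:lift}. Otherwise it is a face of type (b), with $a_j$ its last element. This proves the claim.

The claim gives both neighborliness statements. Now triangulate the polytope by joining $w$ to all facets that do not contain it. An interior face of this triangulation contains $w$. By the claim it has more than $m$ vertices, so its dimension is at least $m=(2m-1)-(m-1)$.
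\end{proof}

We also need some signs in $R_k$. Any four polygon points span two crossing chords $ab$ and $cd$. They carry a dependence $\{a,b\}\,|\,\{c,d\}$ of $R_0$, which is unique up to scaling. The \emph{last} of these points is the last one in the order \eqref{eq:order}.

\begin{lemma}\label{lem:signs}
If the chords $ab$ and $cd$ cross and the last of the four points is $a$ or $b$, then $R_k$ has the dependence
\begin{equation}\label{eq:quad}
\{a,b,u_1',\dots,u_k'\}\;\big|\;\{c,d,u_1,\dots,u_k\}.
\end{equation}
Moreover, $R_1$ has the dependence
\begin{equation}\label{eq:survive}
\{2,5,z\}\;\big|\;\{1,4,u_1\}.
\end{equation}
\end{lemma}
\begin{proof}
In each case the dependence found below is the only one on its support, up to scaling, and the support has one element more than the rank. Its signs therefore survive the perturbation.

For \eqref{eq:quad} we use induction on $k$. Extend the dependence from $R_k$ to $Q_k$ by a coefficient on $w$. The last element of its support is still $a$ or $b$. For large $M$ this element dominates both sums in \eqref{eq:extend}. Hence $u'_{k+1}$ gets a positive and $u_{k+1}$ a negative coefficient.

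For \eqref{eq:survive}, let $c$ be a dependence of $Q_0$ on $\{w,1,2,4,5\}$ that is positive on $1,4$ and negative on $2,5$. Let $c'$ be a dependence on $\{w,1,2,4,z\}$ that is positive on $z$. Choose $t$ so that the extension of $c+tc'$ vanishes on $u_1'$. In \eqref{eq:order}, the point $1$ is the last element of the support of $c$, and $z$ directly follows it. So $t$ is negative and of order $1/M$. Thus $c+tc'$ is positive on $1,4$ and negative on $2,5,z$. The term of $z$ dominates the first sum in \eqref{eq:extend}, so the coefficient of $u_1$ is positive. Contracting $w$ and changing all signs gives \eqref{eq:survive}.
\end{proof}

\section{Proving that they are not vertex figures}\label{sec:not}

Fix $k\geq1$ and $m=k+2$. Throughout this section we suppose that $P$ is a neighborly $2m$-polytope with a vertex $v$ whose vertex figure is combinatorially equivalent to $Q_k$. All other vertices of $P$ are adjacent to $v$, so we can label them by the elements of $Q_k$. Then $Q_k'=P/v$ is a configuration in general position with the same faces as $Q_k$. Put
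\[
Q_1'=Q_k'/(U_k\setminus U_1),\qquad Q_0'=Q_k'/U_k,\qquad R_i'=Q_i'/w\quad\text{for } i\in\{0,1,k\}.
\]
Each $Q_i'$ has the same faces as $Q_i$. By Propositions~\ref{prop:rigid} and~\ref{prop:stacked}, $R_k'$ has the same oriented matroid as $R_k$. The same then holds for their contractions $R_i'$ and $R_i$.

In particular, $R_0'$ is a convex polygon with the same cyclic order as $R_0$. After a linear transformation and positive rescaling, $Q_0'$ consists of $w=(0,0,0,1)$ and vectors $(1,p_a,h_a)$, where the $p_a\in\R^2$ are the vertices of this polygon. The heights $h_a$ need not resemble those of $Q_0$.

For crossing chords we write $ab\prec cd$ if $ab$ is the lower one over the crossing point. Equivalently, $Q_0'$ has a dependence $\{a,b,w\}\,|\,\{c,d\}$. By general position, any two crossing chords are comparable.

\begin{lemma}\label{lem:chords}
In $Q_0'$ we have
\[
13\prec25\prec14\prec26\qquad\text{and}\qquad 15\prec36\prec24 .
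\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:base}, the chords $13$, $15$ and $3x$ are faces of $Q_0'$. By \eqref{eq:face} they are lower than every chord that crosses them. Hence
\begin{equation}\label{eq:final}
13\prec25,\qquad 15\prec36,\qquad 15\prec4z,\qquad 3x\prec24 .
\end{equation}

By Lemma~\ref{lem:base} and Lemma~\ref{lem:lift}(b),(c), the sets $\{4,6,u_1'\}$, $\{1,y,u_1'\}$ and $\{2,5,z\}$ are faces of $Q_1'$.

Let $(ab,cd)$ be one of the pairs $(46,2x)$, $(46,2y)$, $(1y,26)$. In each case the last of the four points is $a$ or $b$. By \eqref{eq:quad}, $R_1'$ has the dependence $\{a,b,u_1'\}\,|\,\{c,d,u_1\}$. Extend it to $Q_1'$. Since $\{a,b,u_1'\}$ is a face, \eqref{eq:face} shows that the coefficient of $w$ is positive. Contracting $U_1$ gives
\begin{equation}\label{eq:recorded}
46\prec2x,\qquad 46\prec2y,\qquad 1y\prec26 .
\end{equation}

Subtract an affine function from the heights so that $h_2=h_4=h_6=0$. The first two relations in \eqref{eq:recorded} say that $h_x>0$ and $h_y>0$. Then $3x\prec24$ gives $h_3<0$, and $1y\prec26$ gives $h_1<0$. Therefore $36\prec24$ and $14\prec26$.

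It remains to prove $25\prec14$. Extend \eqref{eq:survive} from $R_1'$ to $Q_1'$. Since $\{2,5,z\}$ is a face, the coefficient of $w$ is again positive. So $Q_0'$ has a dependence $\{2,5,z,w\}\,|\,\{1,4\}$. By \eqref{eq:final} it also has a dependence $\{1,5,w\}\,|\,\{4,z\}$. A positive combination of these two vanishes on $z$. It is supported on $\{1,2,4,5,w\}$ and positive on $2$, $5$ and $w$. This means $25\prec14$.
\end{proof}

\begin{lemma}\label{lem:diagonals}
For each of the three chords $e\in\{14,25,36\}$ there is a dependence $D_e$ among the vertices of $P$ with the following properties. It is supported on $\{1,\dots,6\}\cup U_k\cup\{v\}$. It is positive on $v$ and on both ends of $e$. It is non-positive on the other four points of $\{1,\dots,6\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:chords} there are chords $f$ and $f'$ that cross $e$, have a common endpoint, and satisfy $f\prec e\prec f'$. They are listed in Table~\ref{tab:chords}; for $e=36$ the choice depends on how $25$ and $36$ compare.

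\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c|l}
$e$&$f$&$f'$&last points of $e\cup f$ and $e\cup f'$&\\\hline
$14$&$25$&$26$&$1,\ 1$&\\
$25$&$13$&$14$&$3,\ 1$&\\
$36$&$25$&$24$&$3,\ 3$&if $25\prec36$\\
$36$&$15$&$25$&$3,\ 3$&if $36\prec25$
\end{tabular}
\caption{Each long diagonal of the hexagon passes between two chords.}\label{tab:chords}
\end{table}

Extend the dependences $e\,|\,f$ and $e\,|\,f'$ of $R_0'$ to dependences of $P$. These are supported on the respective four points together with $U_k\cup\{w,v\}$. Since $f\prec e\prec f'$, their coefficients on $w$ have opposite signs. Let $D_e$ be a positive combination of them that vanishes on $w$. It is positive on $e$ and negative on the three points of $f\cup f'$.

In every row of Table~\ref{tab:chords}, either both last points belong to $e$ or neither does. By \eqref{eq:quad}, the two dependences therefore have the same signs on $U_k$, namely $k$ positive and $k$ negative ones. So $D_e$ has exactly $k+2=m$ positive coefficients apart from that of $v$. As $P$ is neighborly, the coefficient of $v$ must be positive.
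\end{proof}

\begin{proposition}\label{prop:no}
The polytope $P$ does not exist.
\end{proposition}
\begin{proof}
The set $\{1,\dots,6\}\cup U_k\cup\{v\}$ consists of $2m+3$ vectors in general position in $\R^{2m+1}$. Its space of dependences has dimension $2$. Hence $D_{14}$, $D_{25}$ and $D_{36}$ satisfy a non-trivial linear relation. All three are positive on $v$, so the coefficients of this relation include both signs. Consequently some $D_e$ is a non-negative combination of the other two. But $D_e$ is positive on the ends of $e$, where the other two are non-positive.
\end{proof}

Propositions~\ref{prop:stacked} and~\ref{prop:no} together give

\medskip\noindent\textbf{Theorem~\ref{thm:all}.} \emph{For every $m\geq3$ and every $n\geq 2m+6$ there is a simplicial $(m-1)$-neighborly $(m-1)$-stacked $(2m-1)$-polytope with $n$ vertices that is not combinatorially equivalent to a vertex figure of a neighborly $2m$-polytope.}

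\medskip\noindent The polytope $Q_1$, without extra polygon points, proves Theorem~\ref{thm:five}.

\section{Generating face figures}\label{sec:figures}

Let $W$ be a configuration in general position in $\R^r$. For a functional $\xi$ that vanishes on none of its vectors, put
\[
\delta_W(\xi)=\sum_{w\in W}\sgn\xi(w).
\]
We call $W$ \emph{balanced} if it spans $\R^r$, if $|W|\equiv r-1 \pmod 2$, and if $|\delta_W|\leq r-1$. For $|W|=2k+r+1$ this says that every open linear half-space contains at least $k+1$ vectors. If $k\geq1$, it is equivalent to $W$ being a Gale transform of a neighborly $2k$-polytope; see \cite{St88} and \cite[Section 2.2]{P13}.

\begin{proposition}[Padrol's Double Extension Theorem \cite{P13}]\label{prop:double}
Let $W$ be balanced and let $w_1,\dots,w_r$ be distinct elements. Extend $W$ lexicographically by $p=[w_1,\dots,w_r]$, and then by $q=[-p,-w_1,\dots,-w_{r-1}]$. The result is balanced.
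\end{proposition}

We call $p$ a \emph{copy} of $w_1$ and $q$ its \emph{partner}. In any subset of $W$ that contains $w_1$, replacing $w_1$ by $p$ does not change the oriented matroid.

\begin{definition}
A \emph{tower} is an ordered balanced configuration in $\R^r$ in which every initial segment of length $\equiv r-1\pmod 2$ satisfies $|\delta|\leq r-1$.
\end{definition}

The other initial segments of a tower satisfy $|\delta|\leq r$. Appending a copy and its partner to a tower, \emph{in either order}, gives a tower. The next lemma raises the rank.

\begin{lemma}\label{lem:tower}
Let $(w_1,\dots,w_n)$ be a tower in $\R^r$. Let $h_1,\dots,h_n$ be real numbers of alternating sign with $h_n<0$, where each $|h_j|$ is sufficiently large in terms of the tower and the preceding heights. Then
\[
(0,1),\ (w_1,h_1),\ \dots,\ (w_n,h_n)
\]
is a tower in $\R^{r+1}$.
\end{lemma}
\begin{proof}
A dependence among $r+1$ of the $w_i$ has a non-zero last coefficient, so it does not annihilate the heights. This gives general position.

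Put $g_j(\xi)=\sum_{i\leq j}\sgn(\xi(w_i)+h_i)$, for functionals $\xi$ such that no summand vanishes. We show by induction on $j$ that
\begin{equation}\label{eq:range}
-r-1\leq g_j\leq r-1\quad\text{if } j\equiv n \pmod 2,\qquad\qquad -r\leq g_j\leq r\quad\text{otherwise.}
\end{equation}
This holds for $g_0=0$. Let $j\geq1$, and note that $h_j<0$ exactly if $j\equiv n$. If $\xi(w_j)+h_j$ has the sign of $h_j$, then $g_j(\xi)=g_{j-1}(\xi)+\sgn h_j$, and \eqref{eq:range} follows by induction.

Otherwise $|\xi(w_j)|>|h_j|$, and $\xi(w_j)+h_j$ has the sign of $\xi(w_j)$. For every $I\subseteq\{1,\dots,j-1\}$ with $|I|<r$, fix a functional $\zeta_I$ with $\zeta_I(w_i)=h_i$ for $i\in I$. Fix a number $T$ that exceeds all $|h_i|+|\zeta_I(w_i)|$ with $i<j$. These choices depend neither on $\xi$ nor on $h_j$. Now let
\[
I=\{i<j : |\xi(w_i)|\leq T\}.
\]
If $|I|\geq r$, then $\xi$ is bounded by $T$ on a basis, which contradicts $|\xi(w_j)|>|h_j|$ for large $|h_j|$. So $|I|<r$. For large $|h_j|$, the functional $\xi+\zeta_I$ has on each $w_i$ with $i\leq j$ the sign of $\xi(w_i)+h_i$. Hence $g_j(\xi)$ is a value of $\delta$ for the initial segment $(w_1,\dots,w_j)$. Its absolute value is at most $r-1$ if $j\equiv n$, and at most $r$ otherwise. This proves \eqref{eq:range}.

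A functional on $\R^{r+1}$ that does not vanish on $(0,1)$ is a non-zero multiple of some $(\xi,1)$. On the initial segment of length $j+1$ of the lifted configuration, $\delta$ therefore takes the values $\pm(1+g_j(\xi))$. We have $j+1\equiv r$ exactly if $j\equiv n$, and then $|1+g_j|\leq r$ by \eqref{eq:range}.
\end{proof}

\begin{proposition}\label{prop:marked}
Let $Y$ be a lexicographic configuration in $\R^N$ with more than $N$ vectors. Then some tower in $\R^{|Y|-N}$ has a subset with the oriented matroid of a Gale transform of $Y$.
\end{proposition}
\begin{proof}
We call the vectors of this subset \emph{marked} and label them by $Y$. If $|Y|=N+1$, the Gale transform consists of non-zero real numbers. A sufficiently long sequence $1,-1,\dots,1,-1$ is a tower in $\R^1$ with the required subset.

Suppose we have a tower for $Y$, and that $Y$ is extended by $[s_1y_1,\dots,s_Ny_N]$. For $i=N,N-1,\dots,1$, in this order, append a copy of the marked vector of $y_i$ and its partner. Put the copy first if $s_i=-1$ and second if $s_i=+1$. Move the mark from the old vector to the copy. The marked vectors now form a Gale transform of a configuration $\tilde Y$ with the same oriented matroid as $Y$.

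Apply Lemma~\ref{lem:tower} to this tower and mark the new vector $(0,1)$ as well. Write $h(y)$ for the height of the marked vector of $y$. The marked vectors form a Gale transform of $\tilde Y$ together with the vector
\[
-\sum_{y\in Y}h(y)\,\tilde y .
\]
In each appended pair the first height is positive and the second is negative, so $-h(y_i)$ has the sign $s_i$. We may let the heights grow as fast as we like. Then $|h(y_1)|\gg\dots\gg|h(y_N)|$, and these dominate the heights of all other marked vectors. Thus the new vector realizes the lexicographic extension of $\tilde Y$ by $[s_1y_1,\dots,s_Ny_N]$.
\end{proof}

Now let $X$ be the vertex set of a polytope that is a full-dimensional subset of a lexicographic configuration $Y$ in $\R^N$. After one more extension we may assume $|Y|>N$. Take a tower as in Proposition~\ref{prop:marked} and append one more unmarked pair. The result is a Gale transform of an even-dimensional neighborly polytope $P$. Let $\sigma$ be the set of vertices of $P$ that correspond to unmarked vectors. Deletion in the Gale transform is contraction in $P$, so $P/\sigma$ has the oriented matroid of $Y$.

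Remove from $P$ the vertices labeled by $Y\setminus X$. The convex hull $P'$ of the remaining vertices is neighborly and has the same dimension as $P$. The contraction $P'/\sigma$ has the oriented matroid of $X$. A functional that is positive on this contraction pulls back to one that shows that $\sigma$ is a face of $P'$. We have proved

\medskip\noindent\textbf{Theorem~\ref{thm:lex}.} \emph{Every polytope whose vertex set is a full-dimensional subset of a lexicographic configuration is combinatorially equivalent to a face figure of an even-dimensional neighborly polytope.}

\section{Applications}\label{sec:applications}

\subsection{Stellar subdivisions of simplices}

\begin{corollary}\label{cor:stellar}
Every complex obtained from the boundary of a simplex by stellar subdivisions is isomorphic to the link of a face in the boundary of an even-dimensional neighborly polytope.
\end{corollary}
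\begin{proof}
We realize each subdivision by a lexicographic extension. Let $X\subset\R^N$ be the vertex set of a polytope in general position, and let $\tau=\{x_1,\dots,x_l\}$ be a face with $l\geq2$. Choose further vertices $x_{l+1},\dots,x_N$ and extend by
\[
[x_1,\dots,x_l,-x_{l+1},\dots,-x_N].
\]
The position of the new vector relative to a facet is decided by the first listed vertex that is not on this facet. So the new vector lies beyond the facets that contain $\tau$ and beneath all others. The boundary of the new polytope is therefore the stellar subdivision at $\tau$; compare \cite{ES74}. Now apply Theorem~\ref{thm:lex}.
\end{proof}

For instance, Perles' problem has a positive answer for all stacked polytopes, and for all iterated barycentric subdivisions of the boundary of a simplex, in every dimension.

\subsection{Perles' problem up to subdivision}
Adiprasito and Pak \cite[Theorem 1.2]{AP24} proved that any two PL homeomorphic finite simplicial complexes have isomorphic iterated stellar subdivisions. We apply this to a PL sphere and the boundary of a simplex, and use Corollary~\ref{cor:stellar}.

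\begin{corollary}
Every PL sphere, and in particular the boundary of every simplicial polytope, has an iterated stellar subdivision that is isomorphic to the link of a face in the boundary of an even-dimensional neighborly polytope.
\end{corollary}

\end{document}
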